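\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\SH{\mathcal{SH}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{decomposition}}
\newtheorem*{introB}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rk}[equation]{Remark}

\begin{document}

\title{Thick ideals and Bousfield classes of\\ motivic Morava K-theories: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
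\maketitle

\section{Introduction}

If $X$ is a finite spectrum, then $K(n+1)_\ast X=0$ forces $K(n)_\ast X=0$ \cite[Theorem 2.11]{Rav}. This is why the thick ideals of $\SH^{fin}_{(p)}$, as classified by Hopkins and Smith \cite[Theorem 7]{HS}, are totally ordered. A companion result of Ravenel identifies the Bousfield class of $E(n)$ with that of $K(0)\vee\cdots\vee K(n)$ \cite[Theorem 2.1(d)]{Rav}.

Both statements can be formulated for the motivic Morava K-theories $AK(n)$ of Borghesi \cite{Bor} and the motivic Johnson--Wilson spectra $AE(n)$. The second then becomes a question of Hornbostel \cite[Question 2.17]{Hor}. Joachimi proved both over $\C$ at odd primes \cite[Theorems 9.6.4 and 9.5.1]{Joa}. Her results were taken up by Stahn \cite{Sta}, and we know of no other proof of them. She constructs associative products on the quotients $AP(n)$ of the Brown--Peterson spectrum, W\"urgler operations on $AP(n)$, and a Johnson--Wilson splitting of $v_n^{-1}AP(n)$. To these she adds motivic invariant prime ideal and filtration theorems and a universal coefficient spectral sequence. The products require $p>2$, and the computations require the explicit coefficient rings over $\C$.

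We prove both theorems without any of these steps. Instead of comparing the Morava K-theories with each other, we compare each theory with algebraic cobordism: we show that the vanishing hypothesis makes $(MGL_{(p)})_{\ast\ast}X$ a $v_i$-torsion module for all $i\leq n$. Quotients of $MGL$ enter only through their defining cofiber sequences. As a result, the restrictions to $\C$ and to odd primes disappear.

\medskip
\noindent{\bf Outline.}

{\bf Section \ref{prelim}} contains the definitions and the results we quote. These are general facts about $MGL$ and formal group laws. Apart from Lazard's classification by height, they are also among the foundations of \cite{Joa}. Our proofs use no result of \cite{Joa}.

In {\bf Section \ref{torsion}}, we prove an algebraic criterion for a module over the Lazard ring to be $v_i$-torsion. It is an affine form of a known principle: a flat map to the stack of formal groups covers the heights that it meets. For this point of view see Naumann \cite{Nau}, and for its predecessors see Johnson and Yosimura \cite{JY}, Hovey \cite{Hov}, and Hovey and Strickland \cite{HSt}.

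In {\bf Section \ref{section E}}, the criterion and Landweber's theorem give the decomposition.

\begin{introA}
For every field $k$, every prime $p$ and every $n\geq 0$,
\[\langle AE(n)\rangle=\langle v_n^{-1}MGL_{(p)}\rangle=\bigvee_{0\leq i\leq n}\langle AK(i)\rangle\quad\textup{in }\SH(k).\]
\end{introA}

In {\bf Section \ref{section K}}, the criterion and Nakayama's lemma give the main theorem. This section depends neither on Section \ref{section E} nor on Landweber's theorem.

\begin{introB}
Let $k$ be a field and $p\neq\chr k$ a prime. Let $X$ be a finite cell spectrum over $k$, or a retract of the $p$-localisation of one. If $AK(n)_{\ast\ast}X=0$, then $AK(i)_{\ast\ast}X=0$ for all $i\leq n$.
\end{introB}

Nakayama's lemma is applied in the lowest Chow degree, where the coefficients of $MGL_{(p)}$ do not depend on $k$. This is an elementary instance of the conservativity arguments for Bondarko's weight structures \cite{Bon}. The Chow degree is studied systematically in \cite{BKWX}, and Du and Vishik \cite{DV} use weights on $MGL$-modules in their work on isotropic Morava K-theories.

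\section{Algebraic cobordism and its quotients}\label{prelim}

Fix a field $k$ and a prime $p$. We first set up the algebra and then the spectra.

\begin{notation}
Let $L=\Z_{(p)}[a_1,a_2,\dots]$, $\deg a_j=j$, be the $p$-local Lazard ring, with universal formal group law $F$. Put $v_0=p$ and $v_i=a_{p^i-1}$. As in \cite{Joa}, the generators are chosen so that $I_h=(v_0,\dots,v_{h-1})$ is the usual invariant prime ideal. Thus, for a homomorphism $\varphi$ from $L$ to a field, $\varphi F$ has height $h$ if and only if $\varphi(I_h)=0$ and $\varphi(v_h)\neq0$. Height $0$ means characteristic $0$. A \emph{point of height $h$} of an $L$-algebra is a homomorphism to a field over which $F$ has height $h$.

Let $W=L[b_1,b_2,\dots]$ be the ring classifying strict isomorphisms of formal group laws over $\Z_{(p)}$-algebras. The two laws are classified by the inclusion $\eta_L:L\to W$ and by a map $\eta_R:L\to W$. Inversion gives an automorphism of $W$ interchanging $\eta_L$ and $\eta_R$, so both are flat. For a commutative $L$-algebra $A$, put
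\[W_A=A\otimes_{L,\eta_L}W=A[b_1,b_2,\dots].\]
Flatness of $W_A$ over $L$ and tensor products $W_A\otimes_L-$ always refer to $\eta_R$.
\end{notation}

\begin{theorem}\label{algebra}
\begin{enumerate}
\item \emph{(Lazard \cite[Th\'eor\`eme IV]{Laz})} Over an algebraically closed field, formal group laws of the same height are isomorphic.
\item \emph{(Landweber \cite{Lan})} If $v_i$ acts injectively on $A/I_iA$ for every $i\geq 0$, then $W_A$ is flat over $L$.
\end{enumerate}
\end{theorem}

In characteristic $0$, (1) is the existence of logarithms. For this formulation of (2), see \cite[Lemma 2.2]{HSt} or \cite[Lectures 15 and 16]{Lur}.

Let $M=MGL_{(p)}\in\SH(k)$. This is an $E_\infty$-ring spectrum, and its orientation defines a ring map $L\to M_{2\ast,\ast}$. Hence $L$ acts on every $M$-module $E$ and on $E_{\ast\ast}X=\pi_{\ast\ast}(E\wedge X)$.

\begin{theorem}\label{MGL}
\begin{enumerate}
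\item \emph{(Dugger, Isaksen \cite[Theorem 6.4]{DI})} $M$ is cellular, that is, it lies in the localising subcategory generated by the spheres $S^{a,b}$.
\item \emph{(Naumann, Spitzweck, {\O}stv{\ae}r \cite[Lemmas 5.1 and 6.4, Corollary 6.7]{NSO})} For every $X\in\SH(k)$,
\[\pi_{\ast\ast}(M\wedge M\wedge X)\cong W\otimes_LM_{\ast\ast}X.\]
The action of $L$ through the first factor $M$ corresponds to $\eta_L$.
\item \emph{(Hopkins, Morel, Hoyois \cite[Proposition 8.2 and Example 8.13]{Hoy})} If $p\neq\chr k$, then $L\to M_{2\ast,\ast}$ is an isomorphism and $M_{a,b}=0$ for $a<2b$.
\end{enumerate}
\end{theorem}

The vanishing in (3) is read off from the spectral sequence of \cite[Example 8.13]{Hoy}, since the motivic cohomology $H^{s,t}$ of a field is zero for $s>2t$.

For an $M$-module $E$ and a homogeneous $x\in L$, let $E/x$ be the cofiber and $x^{-1}E$ the telescope of multiplication by $x$. Let $E/(x_1,x_2,\dots)$ be the homotopy colimit of the iterated cofibers. Each of these operations is given by smashing over $M$ with a fixed module, so they commute with each other and with $-\wedge X$. The following therefore agrees with \cite[Definition 6.3.1]{Joa}.

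\begin{defn}
Let $Ak(n)$ be the quotient of $M$ by all members of the list $p,a_1,a_2,\dots$ other than $v_n$. Put
\[AK(n)=v_n^{-1}Ak(n),\qquad AE(n)=v_n^{-1}M/(a_j\;|\;a_j\notin\{v_1,\dots,v_n\}).\]
Thus $AK(n)=AE(n)/(v_0,\dots,v_{n-1})$.

The Bousfield class $\langle E\rangle$ is the class of all $X\in\SH(k)$ with $E_{\ast\ast}X\neq0$. These classes are ordered by inclusion, and $\vee$ denotes their union.
\end{defn}

\begin{lemma}\label{formal}
Let $E$ be an $M$-module and $x\in L$ homogeneous.
\begin{enumerate}
\item If $E'$ is obtained from $E$ by quotients and telescopes, then $\langle E'\rangle\leq\langle E\rangle$.
\item $\langle E\rangle=\langle E/x\rangle\vee\langle x^{-1}E\rangle$.
\item If $E_{\ast\ast}X=0$, then $E_{\ast\ast}(M\wedge X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spectra with $\pi_{\ast\ast}=0$ are closed under bigraded suspensions, cofibers and sums. This gives (1) and, as $M$ is cellular, also (3). Part (2) is proven as in \cite[Lemma 1.34]{Rav}: if $(E/x)_{\ast\ast}X=0$, then $x$ acts bijectively on $E_{\ast\ast}X$, so $E_{\ast\ast}X\cong(x^{-1}E)_{\ast\ast}X$.
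\end{proof}

\section{A criterion for $v_i$-torsion}\label{torsion}

The next proposition will be applied twice, both times with $V=M_{\ast\ast}X$.

\begin{prop}\label{criterion}
Let $A$ be a graded $L$-algebra which has points of heights $0,\dots,n$ and for which $W_A$ is flat over $L$. If $V$ is an $L$-module with $W_A\otimes_LV=0$, then $v_i^{-1}V=0$ for all $i\leq n$.
\end{prop}

\begin{proof}
Suppose that $z\in V$ is killed by no power of $v_i$. Choose a prime ideal $\mathfrak q\supseteq\ann(z)$ with $v_i\notin\mathfrak q$. Then $\psi:L\to\Frac(L/\mathfrak q)$ is a point of some height $h\leq i$. Let $\varphi$ be a point of $A$ of height $h$. The two target fields have the same characteristic, so we may replace both by one algebraically closed field $\Omega$. By Theorem \ref{algebra}(1), there is an isomorphism $f:\varphi F\to\psi F$.

We can arrange that $f$ is strict. Namely, put $\mu=f'(0)^{-1}$ and replace $\varphi$ by the homomorphism given on homogeneous elements by $a\mapsto\mu^{\deg a}\varphi(a)$. Its formal group law is $\mu^{-1}(\varphi F)(\mu s,\mu t)$, and $f(\mu t)$ is a strict isomorphism from this law to $\psi F$.

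Now $\varphi$ and $f$ define a ring map $W_A\to\Omega$ whose composite with $\eta_R$ is $\psi$. Since $\psi$ kills $\ann(z)$, the ring $W_A\otimes_LL/\ann(z)$ maps to $\Omega$ and so is nonzero. By flatness, it embeds into $W_A\otimes_LV$. This is a contradiction.
\end{proof}

\section{The Bousfield class of $AE(n)$}\label{section E}

Here, $k$ and $p$ are arbitrary. We apply the criterion to the ring $A=E(n)_\ast$.

\begin{lemma}\label{E torsion}
$\langle AE(n)\rangle\geq\langle v_i^{-1}M\rangle$ for all $i\leq n$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be the generators $a_j$ other than $v_1,\dots,v_n$. For $0\leq r\leq\infty$, put
\[E_r=v_n^{-1}M/(x_1,\dots,x_r),\qquad A_r=v_n^{-1}L/(x_1,\dots,x_r),\]
so that $E_\infty=AE(n)$. Each $A_r$ is a polynomial ring over $A_\infty=v_n^{-1}\Z_{(p)}[v_1,\dots,v_n]$. Hence $W_{A_r}$ is flat over $L$ by Theorem \ref{algebra}(2).

Let $X\in\SH(k)$ and $V=M_{\ast\ast}X$. We claim that
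\begin{equation}\label{formula}
(E_r)_{\ast\ast}(M\wedge X)\cong W_{A_r}\otimes_LV,
\end{equation}
with $L$ acting on the right hand side through $A_r$. For $r=0$, invert $v_n$ in Theorem \ref{MGL}(2). Assume the claim for some finite $r$. The sequence
\[0\longrightarrow W_{A_r}\xrightarrow{\;x_{r+1}\;}W_{A_r}\longrightarrow W_{A_{r+1}}\longrightarrow0\]
is exact and its last term is flat, so it remains exact after tensoring with $V$. Thus $x_{r+1}$ acts injectively on $(E_r)_{\ast\ast}(M\wedge X)$, with cokernel $W_{A_{r+1}}\otimes_LV$. The long exact sequence for $E_{r+1}=E_r/x_{r+1}$ gives the claim for $r+1$, compatibly with the quotient maps. Passing to the colimit gives it for $r=\infty$.

If $AE(n)_{\ast\ast}X=0$, then $W_{A_\infty}\otimes_LV=0$ by Lemma \ref{formal}(3) and \eqref{formula}. For $h\leq n$, the map $A_\infty\to\Frac(A_\infty/I_hA_\infty)$ is a point of height $h$. Proposition \ref{criterion} now gives $(v_i^{-1}M)_{\ast\ast}X=v_i^{-1}V=0$.
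\end{proof}

\begin{theorem}\label{decomposition}
For every field $k$, every prime $p$ and every $n\geq 0$,
\[\langle AE(n)\rangle=\langle v_n^{-1}M\rangle=\bigvee_{0\leq i\leq n}\langle AK(i)\rangle\quad\textup{in }\SH(k).\]
\end{theorem}

\begin{proof}
By Lemmas \ref{E torsion} and \ref{formal}(1),
\[\langle AE(n)\rangle\geq\langle v_i^{-1}M\rangle\geq\langle AE(i)\rangle\geq\langle AK(i)\rangle\quad\textup{for }i\leq n.\]
This proves the first equality and one half of the second. For the other half, apply Lemma \ref{formal}(2) to $v_0,\dots,v_{n-1}$ in turn:
\[\langle AE(n)\rangle=\langle AK(n)\rangle\vee\bigvee_{i<n}\langle v_i^{-1}AE(n)/(v_0,\dots,v_{i-1})\rangle.\]
By Lemma \ref{formal}(1), the term indexed by $i$ is at most $\langle v_i^{-1}M\rangle$. This equals $\bigvee_{j\leq i}\langle AK(j)\rangle$ by induction on $n$.
\end{proof}

\begin{rk}
The theorem also holds if Bousfield classes are defined by the condition $E\wedge X\not\cong0$. Indeed, for a smooth $k$-scheme $U$ of finite type, the function spectrum $X^U=F(\Sigma^\infty U_+,X)$ commutes with sums and bigraded suspensions in $X$. So $(E\wedge X)^U\cong E\wedge X^U$ for cellular $E$. For such $E$, it follows that $E\wedge X\cong0$ if and only if $E_{\ast\ast}(X^U)=0$ for all $U$.
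\end{rk}

\section{Vanishing of $AK(n)$ on finite cell spectra}\label{section K}

Assume $p\neq\chr k$ and fix $n\geq0$. We localise $M$ at the prime ideal defining $Ak(n)$ and show that this localisation kills every finite cell spectrum which $AK(n)$ kills. The criterion is then applied to the corresponding localisation of $L$.

\subsection{A Nakayama lemma}

Let $y_1,y_2,\dots$ be the members of the list $p,a_1,a_2,\dots$ other than $v_n$, and let $P\subset L$ be the ideal they generate. It is prime, as $L/P$ is $\F_p[v_n]$ for $n>0$ and $\Z_{(p)}$ for $n=0$. Let $S$ be the countable multiplicative set of homogeneous elements outside $P$, and put
\[A=S^{-1}L,\qquad R=S^{-1}M.\]
Here, $R$ is the telescope along a sequence in which each element of $S$ occurs infinitely often. Homogeneous elements of $A$ outside $PA$ are units. So Nakayama's lemma holds in its graded form: a finitely generated graded $A$-module $Q$ with $Q=PQ$ is zero.

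\begin{defn}
For an $M$-module $N$, its homotopy in \emph{Chow degree} $c$ is the graded $L$-module
\[\pi_{[c]}N=\bigoplus_{b\in\Z}\pi_{2b+c,b}N.\]
A \emph{cell} of Chow degree $c$ is an $M$-module $\Sigma^{2b+c,b}R$. An $M$-module $N'$ is \emph{built from $r$ cells} if there are $M$-module maps $0=N_0\to N_1\to\dots\to N_r=N'$ whose cofibers $e_1,\dots,e_r$ are cells.
\end{defn}

A cofiber sequence induces a long exact sequence of the modules $\pi_{[c]}$, in which the boundary map lowers $c$ by one. Let $e$ be a cell of Chow degree $c$. By Theorem \ref{MGL}(3), $\pi_{[d]}e=0$ for $d<c$, and $\pi_{[c]}e$ is a free $A$-module of rank one.

If $N$ is a retract of a module built from cells, then $S$ acts bijectively on $\pi_{\ast\ast}N$. The Milnor sequence of the telescope $R$ then identifies homotopy classes of $M$-module maps $\Sigma^{a,b}R\to N$ with $\pi_{a,b}N$. In particular, every map $e\to N$ is null if $\pi_{[c]}N=0$.

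\begin{lemma}\label{nakayama}
Let $N$ be a retract of an $M$-module built from finitely many cells. If $\pi_{\ast\ast}(N/(y_1,y_2,\dots))=0$, then $N\cong0$.
\end{lemma}

\begin{proof}
Choose a retraction $\rho:N'\to N$, where $N'$ is built from $r$ cells and $r$ is minimal. Suppose $r>0$, and let $e_j$ be a cell of $N'$ whose Chow degree $c$ is least. We will remove this cell.

By induction on $i$, we have $\pi_{[d]}N_i=0$ for $d<c$. The exact sequences
\[\pi_{[c]}N_{i-1}\longrightarrow\pi_{[c]}N_i\longrightarrow\pi_{[c]}e_i\longrightarrow0\]
then show that each $\pi_{[c]}N_i$ is finitely generated over $A$. Both properties pass to the retract $N$. For homogeneous $y\in L$, the long exact sequence gives
\[\pi_{[d]}(N/y)=0\ \textup{ for }d<c,\qquad\pi_{[c]}(N/y)\cong\pi_{[c]}N/y\,\pi_{[c]}N.\]
Iterating this and passing to the colimit, we obtain
\[\pi_{[c]}N/P\,\pi_{[c]}N\cong\pi_{[c]}(N/(y_1,y_2,\dots))=0.\]
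Hence $\pi_{[c]}N=0$ by Nakayama's lemma.

The attaching map $\Sigma^{-1,0}e_j\to N_{j-1}$ is null because $\pi_{[c-1]}N_{j-1}=0$. Thus $N_j\cong N_{j-1}\vee e_j$, and we get a map $e_j\to N_j\to N'$. By the octahedral axiom, its cofiber $N'/e_j$ is built from $r-1$ cells, through the sequence
\[N_0\to\dots\to N_{j-1}\cong N_j/e_j\to N_{j+1}/e_j\to\dots\to N_r/e_j.\]
The composite of $e_j\to N'$ with $\rho$ is null because $\pi_{[c]}N=0$. So $\rho$ factors through $N'/e_j$, and $N$ is a retract of $N'/e_j$. This contradicts the minimality of $r$. Therefore $r=0$ and $N\cong0$.
\end{proof}

\subsection{The chain of thick ideals}

Recall that the finite cell spectra form the triangulated subcategory $\SH(k)^{fin}$ generated by the spheres $S^{a,b}$. Each of them has a finite filtration whose cofibers are spheres, since the spectra with such a filtration are closed under shifts and extensions.

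\begin{theorem}\label{main}
Let $k$ be a field and $p\neq\chr k$ a prime. Let $X$ be a finite cell spectrum over $k$, or a retract of the $p$-localisation of one. If $AK(n)_{\ast\ast}X=0$, then $AK(i)_{\ast\ast}X=0$ for all $i\leq n$.
\end{theorem}

\begin{proof}
The $M$-module $N=R\wedge X$ is a retract of a module built from finitely many cells. Since $v_n\in S$,
\[\pi_{\ast\ast}(N/(y_1,y_2,\dots))\cong S^{-1}Ak(n)_{\ast\ast}X\cong S^{-1}AK(n)_{\ast\ast}X=0.\]
So $R\wedge X\cong0$ by Lemma \ref{nakayama}. Inverting $S$ in Theorem \ref{MGL}(2) gives
\[W_A\otimes_LM_{\ast\ast}X\cong\pi_{\ast\ast}(R\wedge M\wedge X)=0.\]
The ring $W_A$ is a localisation of $W$, hence flat over $L$. For $h\leq n$ we have $I_h\subseteq P$, so $L\to\Frac(L/I_h)$ extends to a point of $A$ of height $h$. By Proposition \ref{criterion}, $(v_i^{-1}M)_{\ast\ast}X=0$ for all $i\leq n$. As $AK(i)$ is a quotient of $v_i^{-1}M$, Lemma \ref{formal}(1) gives $AK(i)_{\ast\ast}X=0$.
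\end{proof}

\begin{cor}
For $p\neq\chr k$, the thick ideals $\mathcal C_{AK(n)}=\{X\;|\;AK(n)_{\ast\ast}X=0\}$ of $\SH(k)^{fin}_{(p)}$ form a chain
\[\mathcal C_{AK(0)}\supseteq\mathcal C_{AK(1)}\supseteq\mathcal C_{AK(2)}\supseteq\cdots.\]
\end{cor}

\begin{rk}
Joachimi also obtains thick ideals as preimages under the realisation functors $\SH(k)\to\SH$ for $k\subseteq\C$ and $\SH(k)\to\SH(\Z/2)$ for $k\subseteq\R$ \cite[Theorem 5.3.1]{Joa}. Given the functors, the only long step is a Morse-theoretic proof that they preserve compact objects. A standard observation replaces it. Each realisation functor $B$ has a section $c$, and both are exact, symmetric monoidal and preserve sums \cite[Section 4]{HO}. In all three categories, the compact objects are the dualisable ones (see \cite{Rio} for $\SH(k)$), so $B$ and $c$ preserve them. They also commute with $p$-localisation. One concludes as in \cite{Joa}: the preimage $B^{-1}(\mathcal C)$ of a thick ideal is a thick ideal, and it determines $\mathcal C=c^{-1}B^{-1}(\mathcal C)$.
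\end{rk}

\end{document}
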